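\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fP}{\mathfrak{P}}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\lcm}{lcm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{vojta}{Vojta's inequality}

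\begin{document}

\title{On Roots of Cubic Congruences and Cilleruelo's Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Polynomial congruences, least common multiples, Kloosterman sums, Vojta's inequality.}

\begin{abstract}
Cilleruelo conjectured that $\log\lcm(f(1),\dots,f(N))\sim(d-1)N\log N$ for an irreducible polynomial $f$ of degree $d\geq2$, and he proved this for quadratics. We deduce the conjecture for every cubic, and for every quartic with Klein four Galois group, from Vojta's height inequality, a proof of which has recently been announced. In all degrees we show that this inequality disposes of the primes above $N^{1+\theta}$. For the remaining primes we prove an unconditional Brun--Titchmarsh inequality for roots of cubic congruences.
\end{abstract}

\maketitle

\section{Introduction}

Let $f\in\bZ[T]$ be irreducible of degree $d\geq 2$. Questions about the prime factors of $f(1),\dots,f(N)$ become difficult as soon as the primes exceed $N$, because one must then know where the roots of $f$ lie among the residue classes. The usual measure of this information is the Weyl linear form
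$$
\cW_h(x,M)=\sum_{\substack{x<n\leq 2x\\ M\mid n}}\ \sum_{\substack{\nu \bmod n\\ f(\nu)\equiv0 \bmod n}} e\Big(\frac{h\nu}{n}\Big).
$$
Hooley \cite{Hooley64} proved that $\cW_h(x,1)=o(x)$ for $h\neq0$. For quadratics, Duke, Friedlander and Iwaniec \cite{DFI} and T\'oth \cite{Toth} saved a power of $x$ uniformly in $M$, and concluded that the roots are equidistributed to prime moduli. T\'oth's estimate was strengthened by Ngo \cite{Ngo}.

A well-known application of that theory concerns
$$
L_f(N)=\lcm\big(f(1),\dots,f(N)\big).
$$
For $d=2$, Cilleruelo \cite{Cilleruelo} proved $\log L_f(N)=N\log N+B_fN+o(N)$, with equidistribution supplying the second term. He conjectured that in every degree
\begin{equation}\label{eq:conjecture}
\log L_f(N)\sim(d-1)N\log N .
\end{equation}
The upper bound is elementary. The lower bound says that a prime $p>N$ seldom has two roots in $[1,N]$. Maynard and Rudnick \cite{MR} obtained $\log L_f(N)\gg N\log N$, Sah \cite{Sah} obtained $\log L_f(N)\geq(1-o(1))N\log N$, and Rudnick and Zehavi \cite{RZ} proved a version of \eqref{eq:conjecture} for almost all shifts of a given polynomial. We know of no irreducible polynomial of degree $d\geq3$ for which \eqref{eq:conjecture} has been established.

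Our aim is to treat all cubics. We use Vojta's height inequality \cite[Conjecture 3.4.3]{Vojta} for rational points over $\bQ$, which is stated in Section \ref{subsection:heights}. A proof of it was announced in December 2026 \cite{OpenAI}. We have not checked that proof, so the inequality appears as a hypothesis wherever it is needed.

\begin{theorem}\label{thm:cubic}
Assume Vojta's inequality. For every irreducible cubic $f\in\bZ[T]$,
$$
\log L_f(N)\sim 2N\log N\qquad(N\to\infty).
$$
\end{theorem}

The argument covers further polynomials. Call a nonconstant $f\in\bZ[T]$ \emph{admissible} if its roots are simple and irrational, and no two distinct roots satisfy $\alpha'=\lambda\alpha+\mu$ with $\lambda,\mu\in\bQ$ and $\lambda>0$. Irreducible polynomials of degree at least two are admissible, since such an affine map would permute their roots and hence be the identity.

\begin{theorem}\label{thm:general}
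Assume Vojta's inequality. Let $f$ be admissible of degree $d$, with $r$ irreducible factors over $\bQ$. Suppose that for any two distinct roots $\alpha,\alpha'$ there are integers $v,w$, not both zero, such that $v\alpha+w\alpha'$ has degree at most three. Then
$$
\log L_f(N)\sim(d-r)N\log N .
$$
\end{theorem}

This contains Theorem \ref{thm:cubic} and applies to all admissible products of quadratics and cubics. It also gives \eqref{eq:conjecture} for every irreducible quartic with Galois group $(\bZ/2\bZ)^2$, such as $T^4+1$, because $\alpha+\alpha'$ then lies in a quadratic field.

Theorem \ref{thm:general} rests on two results about small roots to prime moduli. The first holds in every degree, and the second is unconditional.

\begin{theorem}\label{thm:large}
Assume Vojta's inequality. Let $f$ be admissible and let $0<\theta\leq\frac13$. The number of primes $p>N^{1+\theta}$ dividing both $f(a)$ and $f(b)$ for some $1\leq a<b\leq N$ is $O_{f,\theta,\epsilon}(N^{1-\theta/2+\epsilon})$.
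\end{theorem}

\begin{theorem}\label{thm:BT}
Let $g\in\bZ[T]$ be a monic irreducible cubic and let $\delta=10^{-5}$. For $x\geq2$ and $1\leq H\leq x^\delta$,
\begin{equation}\label{eq:BT}
\#\Big\{(p,\nu \bmod p):\ x<p\leq2x,\ p\mid g(\nu),\ \Big\|\frac\nu p\Big\|\leq\frac1H\Big\}\ll_g\frac{x}{H\log x}.
\end{equation}
\end{theorem}

\begin{remark}
{\rm We do not obtain \eqref{eq:conjecture} for general $f$ of degree $d\geq4$. The only missing ingredient is \eqref{eq:BT} in degree $d$, with some $\delta>0$. By Lemma \ref{lem:Weyl}, any power saving in $\cW_h(x,M)$, uniform for $h$ and $M$ up to a small power of $x$, would supply it.}
\end{remark}

Silverman \cite{Silverman05} showed that Vojta's inequality on a blow-up bounds greatest common divisors. For a single pair $(a,b)$ this says nothing about primes below $N^2$. We apply it to many pairs whose first coordinates are close together, a use of fibre powers in the spirit of Caporaso, Harris and Mazur \cite{CHM}. Roots of cubic congruences were related to short Kloosterman sums by Hooley \cite{Hooley78}. Heath-Brown \cite{HB01} estimated such sums by the $q$-analogue of van der Corput's method when their moduli factor suitably, and this approach has been extended to general cubics by Ermoshin \cite{Ermoshin}. It reaches a positive proportion of the ideals, whereas an upper bound for primes must account for nearly all of them. We achieve this by varying the direction of summation in the cubic field. Almost every element lies on many lines whose moduli factor well.

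Section \ref{section:preliminary} contains the tools from Diophantine geometry and sieve theory. In Section \ref{subsection:shared} we reduce the problem to counting shared primes, and in Section \ref{subsection:large} we prove Theorem \ref{thm:large}. Sections \ref{subsection:lines} and \ref{subsection:small-roots} lead to Theorems \ref{thm:BT} and \ref{thm:general}. Two technical lemmas are proved in Section \ref{subsection:auxiliary}. The letters $p$ and $\ell$ denote primes, and implied constants may depend on the polynomials and on $\epsilon$.

\section{Preliminaries}\label{section:preliminary}

\subsection{Heights and greatest common divisors}\label{subsection:heights}

For a divisor $D$ on a smooth projective variety over $\bQ$ and a rational point $z$ outside its support, write the logarithmic height as $h_D(z)=m(D,z)+n(D,z)+O(1)$. Here $m$ is the archimedean local height and $n$ is the sum of the local heights at the primes.

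\begin{vojta}
Let $Y$ be a smooth projective variety over $\bQ$ with canonical divisor $K_Y$. Let $D$ be a normal crossings divisor, let $A$ be an ample divisor, and let $\epsilon>0$. For all $z\in Y(\bQ)$ outside a proper Zariski closed subset,
$$
m(D,z)+h_{K_Y}(z)\leq\epsilon h_A(z)+O(1).
$$
\end{vojta}

We use it only through the following lemma.

\begin{lemma}\label{lem:gcd}
Assume Vojta's inequality. Let $f$ be admissible, $k\geq1$ and $\epsilon_0>0$. There is a nonzero polynomial $\Phi$ over $\bZ$ such that every tuple $z=(a,j_1,b_1,\dots,j_k,b_k)$ of positive integers with $\Phi(z)\neq0$ satisfies
$$
\sum_{i=1}^k\log\gcd\big(f(a+j_i),f(b_i)\big)\leq(1+\epsilon_0)\log\Big(a\prod_{i=1}^kj_ib_i\Big)+O_{k,\epsilon_0}(1).
$$
\end{lemma}

\begin{proof}
Let $U=\bA^{2k+1}\subset Y_0=(\bP^1)^{2k+1}$ and $D_0=Y_0\setminus U$. The divisor $-K_{Y_0}-D_0$ is ample, and its height at $z$ is $h(z)=\log(a\prod j_ib_i)$. Let $Z_i\subset Y_0$ be the closure of the subscheme $f(a+j_i)=f(b_i)=0$ of $U$.

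In the coordinates $a$ and $(a+j_i,b_i)$ we have $U=\bA^1\times(\bA^2)^k$, and $Z_i\cap U$ is pulled back from a reduced finite subscheme of the $i$th plane. Blowing up this subscheme in each plane gives a smooth variety $U'$. By resolution of singularities, $U'\to U$ extends to a birational morphism $\pi:Y\to Y_0$ with the following properties: $Y$ is smooth and projective, $\pi^{-1}(U)=U'$, the complement $D=Y\setminus U'$ has normal crossings, and each $F_i=\pi^{-1}(Z_i)$ is a divisor. Logarithmic forms pull back to logarithmic forms, so
$$
K_Y+D=\pi^*(K_{Y_0}+D_0)+R
$$
with $R$ effective. On $U'$ we have $R=\sum F_i$. Hence $\sum F_i\leq R+cD$ for some $c\geq0$.

Since $f$ has no rational root, $z$ lifts uniquely to $Y$, and the lift avoids $D$ and $R$. As $z$ is integral, $n(D,z)=O(1)$. By functoriality of local heights \cite{Silverman87}, $n(F_i,z)=\log\gcd(f(a+j_i),f(b_i))+O(1)$. The sum to be estimated is therefore at most
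$$
h_R(z)+O(1)=h(z)+m(D,z)+h_{K_Y}(z)+O(1).
$$
Finally $\pi^*(-K_{Y_0}-D_0)$ is big, so $h_A(z)\ll h(z)+1$ outside a proper closed subset. Vojta's inequality with small $\epsilon$ completes the proof.
\end{proof}

\subsection{Integer points on curves}

Write $\|C\|$ for the largest absolute value of a coefficient of $C$. We need Heath-Brown's form \cite[Theorem 15]{HB02} of the bound of Bombieri and Pila \cite{BP}.

\begin{lemma}\label{lem:curves}
Let $C\in\bZ[U,V]$ be absolutely irreducible of degree $D$, and let $B_1,B_2\geq2$. Let $\mathcal T$ be the maximum of $B_1^iB_2^j$ over the monomials $U^iV^j$ occurring in $C$. The number of integer zeros of $C$ with $|U|\leq B_1$ and $|V|\leq B_2$ is
$$
\ll_{D,\epsilon}(B_1B_2\|C\|)^\epsilon\exp\Big(\frac{\log B_1\log B_2}{\log\mathcal T}\Big).
$$
\end{lemma}

If $C$ is primitive and has more than $D^2$ such zeros, then
\begin{equation}\label{eq:height}
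\|C\|\leq(B_1B_2)^{O_D(1)}.
\end{equation}
Indeed, by B\'ezout's theorem these zeros determine $C$ up to a scalar among polynomials of degree at most $D$, and Cramer's rule applies.

\subsection{Sieving with Weyl linear forms}

For $H\geq1$ we fix a trigonometric polynomial
\begin{equation}\label{eq:majorant}
\Psi(t)=\sum_{|h|\leq H}c_he(ht),\qquad c_h\ll\frac1H,
\end{equation}
which is nonnegative and is at least $1$ for $\|t\|\leq2/H$. A multiple of a Fej\'er kernel will do. The next argument is standard; compare Hooley \cite{Hooley67}.

\begin{lemma}\label{lem:Weyl}
Let $g$ be monic and irreducible. Suppose that for some $\delta_0>0$ its Weyl linear form satisfies $\cW_h(x,M)\ll x^{1-\delta_0}$ whenever $1\leq h,M\leq x^{\delta_0}$. Then \eqref{eq:BT} holds for $1\leq H\leq x^{\delta_0}$.
\end{lemma}

\begin{proof}
Let $\Delta$ be the discriminant of $g$, and let $K$ be the field generated by a root. The norms of the ideals of $K$ form a sequence of sieve dimension one, with a positive level of distribution by Weber's theorem. For small $0<\kappa<\delta_0/4$, Selberg's sieve \cite[Chapter 6]{IK} gives weights $|\lambda_m|\leq1$, supported on $m\leq x^\kappa$, with $\lambda_1=1$ and
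$$
\sum_{\Nm\mathfrak n\leq2x}\Big(\sum_{m\mid\Nm\mathfrak n}\lambda_m\Big)^2\ll\frac x{\log x}.
$$
For large $x$, the left side of \eqref{eq:BT} is at most
$$
\sum_{\substack{x<n\leq2x\\(n,\Delta)=1}}\Big(\sum_{m\mid n}\lambda_m\Big)^2\sum_{\substack{\nu\bmod n\\ n\mid g(\nu)}}\Psi\Big(\frac\nu n\Big).
$$
For $(n,\Delta)=1$ there are no more roots modulo $n$ than ideals of norm $n$, so the frequency $h=0$ contributes $O(x/(H\log x))$. For the other frequencies we remove the coprimality condition by M\"obius inversion and open the square. They contribute $O(x^{1-\delta_0+2\kappa})$. Taking $\kappa$ small, we obtain \eqref{eq:BT} for $H\leq x^{\delta_0/4}$, and we replace $\delta_0$ by $\delta_0/4$ in the statement.
\end{proof}

Only the existence of a positive exponent matters in Lemma \ref{lem:Weyl}, and $\delta_0$ is understood to be decreased as in the proof. The hypothesis holds for $g=T^2-D$ with $D$ not a square, by \cite[Proposition 1]{DFI} if $D<0$ and \cite[Theorem 1.1]{Ngo} if $D>0$. These bound $\cW_h(x,M)$ respectively by
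$$
(h,M)^{\frac1{20}}\Big(\frac{M^2}x\Big)^{\frac1{20}}\Big(\frac xM\Big)^{1+\epsilon}\quad\text{and}\quad\big(x^{\frac{12}{13}}M^{-\frac{11}{13}}h^{\frac1{13}}+h\big)x^\epsilon .
$$

\section{Analysis of shared prime factors}

\subsection{Shared primes}\label{subsection:shared}

Let $f$ be admissible of degree $d$, with $r$ irreducible factors and leading coefficient $f_0$. Let $N$ be large. Denote by $\cB$ the set of primes $p>N$ which divide $f(a)$ and $f(b)$ for some $1\leq a<b\leq N$. The following reduction is well known (cf.~\cite{Cilleruelo,MR}).

\begin{lemma}\label{lem:reduction}
We have $\log L_f(N)=(d-r)N\log N+O(N+|\cB|\log N)$.
\end{lemma}

\begin{proof}
The logarithm of $\prod_{n\leq N}|f(n)|$ is $dN\log N+O(N)$. The number $\rho(p^k)$ of roots of $f$ modulo a prime power is bounded, and $\sum_{p\leq N}\rho(p)p^{-1}\log p=r\log N+O(1)$. So the primes $p\leq N$ contribute $rN\log N+O(N)$ to this logarithm. They contribute $O(\pi(N)\log N)=O(N)$ to $\log L_f(N)$. A prime $p>N$ outside $\cB$ has the same exponent in the product as in $L_f(N)$. A prime in $\cB$ divides at most $d$ of the values, so it contributes $O(\log N)$ to either logarithm.
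\end{proof}

Let $E$ be the splitting field of $f$. For each $p\in\cB$ choose one pair $a<b$ as above and one prime $\fP$ of $E$ over $p$. There are roots $\alpha,\alpha'$ of $f$ with
\begin{equation}\label{eq:roots}
a\equiv\alpha,\qquad b\equiv\alpha'\pmod\fP,
\end{equation}
and $\alpha\neq\alpha'$ because $p\nmid b-a$. This partitions $\cB$ into sets $\cB(\alpha,\alpha')$.

Suppose that $1,\alpha,\alpha'$ are linearly dependent over $\bQ$. By admissibility, $\alpha'=\lambda\alpha+\mu$ with $\lambda<0$. Then $p$ divides the numerator of $b-\lambda a-\mu$. This numerator is $O(N)$, and it is nonzero because $p\mid f(b)$ forces $b$ to be large. Hence
\begin{equation}\label{eq:dependent}
p\ll N\qquad\text{for all }p\in\cB(\alpha,\alpha').
\end{equation}
We call $(\alpha,\alpha')$ \emph{independent} if $1,\alpha,\alpha'$ are linearly independent over $\bQ$.

\subsection{Large primes}\label{subsection:large}

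\begin{proof}[Proof of Theorem \ref{thm:large}]
Here implied constants may depend on $\theta$. By \eqref{eq:dependent} we may fix an independent pair $(\alpha,\alpha')$. Each $a$ is attached to $O(1)$ primes, so it suffices to count the $a$ attached to some $p\in\cB(\alpha,\alpha')$ with $p>N^{1+\theta}$. For each such $a$ keep one prime $p$ and the corresponding $b$. Distinct $a$ then have distinct primes.

Let $0<\epsilon<\theta$ and $J=\lfloor N^{\theta-\epsilon}\rfloor$. Discard the $a\leq N^{1-\theta}$, and cover the rest by $O(N/J)$ intervals $(a_0,a_0+J]$ with integers $N^{1-\theta}-1\leq a_0\leq N$. Let $S$ be the set of points $(a-a_0,b)$ coming from one interval. It is enough to prove
\begin{equation}\label{eq:window}
|S|\ll J^{1/2}N^\epsilon .
\end{equation}

Choose $k$ large and $\epsilon_0$ small so that
$$
k(1+\theta)>(1+\epsilon_0)\big(1+k(1+\theta-\epsilon)\big).
$$
For large $N$, the inequality of Lemma \ref{lem:gcd} fails at every point of $\{a_0\}\times S^k$. Thus $\Phi(a_0,\cdot)$ vanishes on $S^k$, and it is not the zero polynomial since $a_0$ is large. Substitute points of $S$ for the pairs $(j_i,b_i)$ in turn, for as long as the polynomial can be kept nonzero. At the first pair where this is impossible, take a nonzero coefficient with respect to the later pairs. It is a polynomial in two variables, of bounded degree, which vanishes on $S$.

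Let $C(U,V)$ be one of its primitive irreducible factors over $\bQ$, of degree $D$. If $C$ is not absolutely irreducible, or does not involve $V$, it has $O(1)$ zeros in $S$. In the other cases we may assume $\|C\|\leq N^{O(1)}$, by \eqref{eq:height}. If $\deg_VC\geq2$, apply Lemma \ref{lem:curves} with $B_1=J$ and $B_2=N$. Then $\mathcal T\geq N^2$, and we get $O(J^{1/2}N^\epsilon)$ zeros.

It remains to treat $\deg_VC=1$. The equation then reads $bB(a)=A(a)$, where $A,B\in\bZ[T]$ have no common root, degree at most $D$, and coefficients of size $N^{O(1)}$. The algebraic integer $f_0^{D+1}(A(\alpha)-\alpha'B(\alpha))$ has norm $N^{O(1)}$. By \eqref{eq:roots}, it is divisible by the prime $\fP$ of every point of $S$ on the curve. If it is nonzero, there are $O(1)$ such points.

Suppose finally that $A(\alpha)=\alpha'B(\alpha)$. Then $\kappa=f_0^DB(\alpha)$ is a nonzero algebraic integer of norm $N^{O(1)}$. For a point of $S$ on the curve put
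$$
u=\frac{b-\alpha'}{a-\alpha},\qquad\fg_a=\{z\in\cO_E: zu\in\cO_E\}.
$$
The identity
$$
B(\alpha)u=\frac{A(a)-A(\alpha)}{a-\alpha}-b\,\frac{B(a)-B(\alpha)}{a-\alpha}
$$
shows that $\kappa\in\fg_a$. Clearly $f_0(a-\alpha)\in\fg_a$ as well.

By independence $u$ is irrational, so it has a conjugate $u'\neq u$. Every conjugate of $u$ equals $b/a+O(N/a^2)=b/a+O(N^{2\theta-1})$. If $m\in\fg_a$ is a nonzero rational integer, then $m(u-u')$ is a nonzero algebraic integer with all conjugates $O(|m|N^{2\theta-1})$. Therefore $|m|\gg N^{1-2\theta}\geq N^\theta$.

If $\fg_a=\fg_{a'}$, this ideal contains $f_0(a-a')=O(J)$, and so $a=a'$. The ideals $\fg_a$ are thus distinct divisors of $\kappa$, and there are $O(N^\epsilon)$ of them. This proves \eqref{eq:window}.
\end{proof}

\subsection{Lines in a cubic field}\label{subsection:lines}

We turn to Theorem \ref{thm:BT}. Let $\alpha$ now be a root of the monic cubic $g$, let $\Delta$ be the discriminant of $g$, and let $\cO$ be the ring of integers of $K=\bQ(\alpha)$. The conjugates of $\xi\in K$ are written $\xi=\xi_1,\xi_2,\xi_3$. We may assume that $x$ is large.

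A pair $(p,\nu)$ counted in \eqref{eq:BT} determines the prime ideal $\fp=(p,\alpha-\nu)$ of norm $p$. It suffices to count those $\fp$ in one ideal class. Fix an integral ideal $\fc$ in the inverse class, with norm $c$. Fix a $\bZ$-basis of $\fc$, and let $|\cdot|$ be the associated maximum norm on $K$. By the unit theorem, $\fc\fp$ has a generator of positive norm in the box
$$
B(X)=\{\xi\in\fc:|\xi|\leq X\},
$$
where $X\geq x^{1/3}$ is a suitable constant multiple of $x^{1/3}$. Let $\cS\subset B(X)$ contain one such generator for each $\fp$. Put $W=X^{1/10000}$, so that $H\leq W^{1/2}$. We must show that
\begin{equation}\label{eq:goal}
|\cS|\ll\frac{X^3}{H\log X}.
\end{equation}

By the prime ideal theorem for ideal classes, there is a set $\Omega$ of $\lfloor W\rfloor$ elements $\omega\in\fc$ with $|\omega|\asymp W$ such that the numbers $\Nm(\omega)/c$ are distinct primes. These elements are primitive in $\fc$ and pairwise nonproportional. A \emph{line} is a set $\beta+\bZ\omega$ with $\beta\in\fc$ and $\omega\in\Omega$.

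For $\xi,\omega\in\cO$ define
$$
\xi\times\omega=\sqrt\Delta\,(\xi_2\omega_3-\xi_3\omega_2).
$$
This is an element of $\cO$, and its conjugates are obtained by permuting the indices cyclically. It has size $O(|\xi||\omega|)$, and it vanishes exactly when $\xi$ and $\omega$ are linearly dependent over $\bQ$. Hence $y=\xi\times\omega$ is constant along a line of direction $\omega$, and determines that line. To a line $\xi=\beta+a\omega$ with $y\neq0$ we attach
$$
P(a)=\frac{\Nm\xi}c,\qquad Q=\Tr\Big(y\omega^2\frac{\Nm\xi}\xi\Big),\qquad R(a)=\Tr\Big(\alpha y\omega^2\frac{\Nm\xi}\xi\Big).
$$
All three are polynomials in $a$ with integer coefficients.

\begin{lemma}\label{lem:phase}
We have $Q=-\Nm(y)/\Delta$, so $Q$ does not depend on $a$. Suppose that $\beta+a\omega\in\cS$ corresponds to $(p,\nu)$, and that $p\nmid Q$. Then $P(a)=p$ and
$$
\frac\nu p\equiv-\frac{R(a)\overline{P(a)}}Q+O\Big(\frac{W^3}{|Q|}\Big)\pmod1,
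$$
where the bar denotes the inverse modulo $Q$.
\end{lemma}

\begin{proof}
Put $t_i=\xi_i/\omega_i$, so that $y_1=\sqrt\Delta\,\omega_2\omega_3(t_2-t_3)$. The formula for $Q$ follows from
$$
\sum_{\rm cyclic}t_2t_3(t_2-t_3)=-(t_1-t_2)(t_2-t_3)(t_3-t_1).
$$
Next,
$$
R(a)-\alpha Q=\xi_1\big((\alpha_2-\alpha_1)y_2\omega_2^2\xi_3+(\alpha_3-\alpha_1)y_3\omega_3^2\xi_2\big)
$$
lies in $\xi\cO\subset\fp$. Hence $\nu Q=R(a)+pm$ for an integer $m$, and $m\equiv-R(a)\overline p\pmod Q$. Divide by $pQ$, and use $R(a)\ll X^3W^3$ and $p\asymp X^3$.
\end{proof}

A line has $O(X/W)$ points in $B(X)$, while $|Q|$ is usually about $X^3W^3$. The resulting exponential sums are too short to be completed, so we select lines on which $Q$ factors. Let $\cQ$ be the set of products $\fp_1\fp_2$ of degree one primes whose norms satisfy
$$
X^{0.52}<p_1\leq X^{0.53},\qquad X^{0.54}<p_2\leq X^{0.55}.
$$

\begin{definition}\label{defn:good}
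A line is \emph{good} if
\begin{enumerate}
\item[(i)] $y$ is divisible by some $\fq\in\cQ$;
\item[(ii)] $|\Nm y|\geq X^{3/2}$;
\item[(iii)] the squarefull part of $|\Nm y|$ is at most $W^{18}$.
\end{enumerate}
\end{definition}

\subsection{Small roots of cubic congruences}\label{subsection:small-roots}

Good lines are plentiful, and there is cancellation along each of them. We state both facts now and prove them in Section \ref{subsection:auxiliary}.

\begin{lemma}\label{lem:cover}
All but $O(X^3/W)$ elements of $B(X)$ lie on $\gg|\Omega|$ good lines.
\end{lemma}

\begin{lemma}\label{lem:Kloosterman}
Fix a good line. Let $1\leq|h|,m\leq W$, let $a_1\in\bZ$, and let $I$ be an interval of length $O(X)$. Then
$$
\sum_{\substack{a\in I,\ a\equiv a_1\bmod m\\(P(a),Q)=1}}e\Big(\frac{hR(a)\overline{P(a)}}Q\Big)\ll X^{1-1/400}.
$$
\end{lemma}

For nonzero $y\in\cO$ put $\psi(y)=\prod_{\ell\mid\Nm y}(1+3/\ell)$.

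\begin{proposition}\label{prop:line}
A good line contains $O\big(X\psi(y)/(WH\log X)\big)$ elements of $\cS$.
\end{proposition}

\begin{proof}
The $a$ with $\beta+a\omega\in B(X)$ form an interval $I$ of length $O(X/W)$. Put $M=6\Delta\Nm(\omega)\Nm(y)$ and $\vartheta=-\beta/\omega$. The roots of $P$ are the $\vartheta_i$, and their differences are units at every prime not dividing $M$. By Dedekind's theorem, for $\ell\nmid M$ the number of roots of $P$ modulo $\ell$ is the number $\varrho(\ell)\leq3$ of ideals of norm $\ell$.

Let $\lambda_m$ be Selberg's weights for this density, supported on squarefree $m\leq W^{1/2}$ coprime to $M$. Then $\lambda_1=1$, $|\lambda_m|\leq1$, and
\begin{equation}\label{eq:Selberg}
\sum_{a\in I}\Big(\sum_{m\mid P(a)}\lambda_m\Big)^2\ll\frac X{WG_M}+W^2,\qquad G_M=\sum_{\substack{m\leq W^{1/2}\\(m,M)=1}}\mu^2(m)\prod_{\ell\mid m}\frac{\varrho(\ell)}{\ell-\varrho(\ell)}.
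\end{equation}
By the prime ideal theorem,
$$
G_M\prod_{\ell\mid M,\ \ell\nmid6\Delta}\Big(1-\frac{\varrho(\ell)}\ell\Big)^{-1}\geq G_{6\Delta}\gg\log X .
$$
Since $\Nm\omega$ has $O(1)$ prime factors, this gives $G_M\gg(\log X)/\psi(y)$.

At most one prime $p>x$ divides $Q$, and it accounts for $O(1)$ values of $a$. By Lemma \ref{lem:phase} and condition (ii), the number of other elements of $\cS$ on the line is at most
$$
\sum_{\substack{a\in I\\(P(a),Q)=1}}\Big(\sum_{m\mid P(a)}\lambda_m\Big)^2\Psi\Big(\frac{R(a)\overline{P(a)}}Q\Big).
$$
Insert \eqref{eq:majorant}. For $h=0$, drop the coprimality condition and use \eqref{eq:Selberg}. For $h\neq0$, open the square and split $a$ into residue classes. This produces at most $W^2$ sums covered by Lemma \ref{lem:Kloosterman}. The total is
$$
\ll\frac{X\psi(y)}{WH\log X}+W^2X^{1-1/400},
$$
and the first term dominates.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:BT}]
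A line which meets $B(X)$ has $\gg X/W$ points in $B(2X)$. Lemma \ref{lem:cover} and Proposition \ref{prop:line} therefore give
$$
|\cS|\ll\frac{X^3}W+\frac1{H\log X}\max_{\omega\in\Omega}\sum_{\xi\in B(2X)\setminus\bZ\omega}\psi(\xi\times\omega).
$$
The number $\Nm(\xi\times\omega)$ has $O(\log X)$ prime factors. At the cost of a bounded factor, we may thus restrict the product defining $\psi$ to $\ell\leq\frac1{10}\log X$. The restricted product is periodic in $\xi$, with period at most $X^{1/5}$.

If $\ell\nmid\Delta\Nm\omega$, then modulo a prime over $\ell$ the linear forms $\xi_1,\xi_2,\xi_3$ on $\fc$ are independent, and the $\omega_i$ are nonzero. So the cubic form $\Nm(\xi\times\omega)$ is not identically zero modulo $\ell$, and it vanishes on a proportion at most $3/\ell$ of the classes. The last sum is therefore $\ll X^3\prod_\ell(1+9/\ell^2)\ll X^3$. This proves \eqref{eq:goal}.
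\end{proof}

We can now combine the two ranges of primes.

\begin{proof}[Proof of Theorems \ref{thm:cubic} and \ref{thm:general}]
By Lemma \ref{lem:reduction} and \eqref{eq:dependent}, it suffices to prove $|\cB(\alpha,\alpha')|=o(N)$ for each independent pair of roots of $f$. By hypothesis, some combination $\gamma=u+v\alpha+w\alpha'$ with $u,v,w\in\bZ$ has degree two or three. After scaling and changing $u$, we may assume that $\gamma$ is integral, and that $\gamma^2\in\bZ$ in the quadratic case. Its minimal polynomial $g$ satisfies \eqref{eq:BT} with some $\delta>0$, by Theorem \ref{thm:BT} or Lemma \ref{lem:Weyl}.

For $p\in\cB(\alpha,\alpha')$, the congruences \eqref{eq:roots} show that $\nu=u+va+wb$ is a root of $g$ modulo $p$. Moreover $|\nu|\leq CN$ for a constant $C\geq1$. Let $0<\theta\leq\min(\delta,\frac13)$ and $CN\leq x\leq N^{1+\theta}$. Applying \eqref{eq:BT} with $H=x/(CN)$, we find that $\cB(\alpha,\alpha')$ has $O(N/\log N)$ elements in $(x,2x]$. Sum this over dyadic ranges, count the primes up to $CN$ trivially, and use Theorem \ref{thm:large} above $N^{1+\theta}$. We obtain
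$$
|\cB(\alpha,\alpha')|\leq O\Big(\theta N+\frac N{\log N}\Big)+O_\theta(N^{1-\theta/3}),
$$
where the first implied constant is independent of $\theta$. Let $N\to\infty$ and then $\theta\to0$.
\end{proof}

\subsection{Proofs of auxiliary estimates}\label{subsection:auxiliary}

A sublattice $\Lambda\subset\fc$ of index $n$, with successive minima $\lambda_1\leq\lambda_2\leq\lambda_3$, satisfies the standard estimate
\begin{equation}\label{eq:lattice}
|\Lambda\cap B(X)|=\frac{8X^3}n+O\Big(\frac{X^2}{\lambda_1\lambda_2}+\frac X{\lambda_1}+1\Big).
\end{equation}
We shall sum the error terms by grouping lattices according to a short vector, as in the work of Greaves \cite{Greaves} and Daniel \cite{Daniel} on binary forms.

\begin{proof}[Proof of Lemma \ref{lem:cover}]
Let $w_\omega(\xi)$ be the number of $\fq\in\cQ$ dividing $\xi\times\omega$, and put $\sigma=\sum_{\fq\in\cQ}1/\Nm\fq$. Then $\sigma\asymp1$, and $w_\omega(\xi)\ll1$ for $\xi\in B(X)\setminus\bZ\omega$.

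Take distinct $\omega,\omega'\in\Omega$ and any $\fq,\fq'\in\cQ$. The rings $\cO/\fq$ and $\cO/\fq'$ are quotients of $\bZ$. The nonzero element $\omega\times\omega'$ has norm $O(W^6)$, so it is a unit in both. Evaluating at $\omega'$ and $\omega$ shows that
$$
\fc\to\cO/\fq\times\cO/\fq',\qquad\xi\mapsto(\xi\times\omega,\ \xi\times\omega')
$$
is surjective. Its kernel thus has index $\Nm\fq\Nm\fq'\leq X^{2.16}$, and a shortest nonzero vector $v$ of the kernel satisfies $|v|\ll X^{0.72}$. This vector is not a multiple $m\omega$, since that would force $\Nm\fq'\mid m$. Likewise it is not a multiple of $\omega'$. Each $v$ therefore arises from $O(1)$ pairs $(\fq,\fq')$, and \eqref{eq:lattice} gives
\begin{equation}\label{eq:second}
\sum_{\xi\in B(X)}w_\omega(\xi)w_{\omega'}(\xi)-8\sigma^2X^3\ll\sum_{0<|v|\ll X^{0.72}}\frac{X^2}{|v|^2}\ll X^{2.72}.
\end{equation}

Similarly, the lattice $\{\xi\in\fc:\fq\mid\xi\times\omega\}$ has index $\Nm\fq$. It has $\lambda_1\geq1$ and hence $\lambda_2\ll X^{0.54}$, and it contains a vector $v\notin\bZ\omega$ with $|v|\leq\lambda_2$. The elements $v\times\omega$ lie in a plane, so for $|v|\leq Z$ they take $O(Z^2W^2)$ values. Thus $O(Z^2W^2)$ ideals $\fq$ have $\lambda_2\leq Z$. Summing \eqref{eq:lattice} dyadically gives
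\begin{equation}\label{eq:first}
\sum_{\xi\in B(X)}w_\omega(\xi)=8\sigma X^3+O(X^{2.54}W^2).
\end{equation}

Let $B'$ be $B(X)$ with the $O(X)$ multiples of elements of $\Omega$ removed. Passing to $B'$ changes \eqref{eq:first} by $O(X^{2.08})$, and can only decrease the sum in \eqref{eq:second}. Expanding the square, we get
$$
\sum_{\xi\in B'}\Big(\frac1{|\Omega|}\sum_{\omega\in\Omega}w_\omega(\xi)-\sigma\Big)^2\ll\frac{X^3}{|\Omega|}+X^{2.72}\ll\frac{X^3}W .
$$
The weights are bounded on $B'$. So there is a constant $c_1>0$ such that all but $O(X^3/W)$ points of $B(X)$ lie on at least $c_1|\Omega|$ lines satisfying (i).

Now fix $\omega$, and consider the lines of that direction meeting $B(X)$. They have $|y|\ll XW$. An ideal has $O(\log^2X)$ generators of this size, so (ii) fails for $O(X^{3/2+\epsilon})$ lines. If $y\neq0$ and (iii) fails, then $y$ lies in an ideal $\fs$ of squarefull norm $s>W^{18}$. Nonzero elements of $\fs$ have size $\gg s^{1/3}$, and the $y$ lie in a plane. Hence each $\fs$ accounts for $O(X^2W^2s^{-2/3})$ lines. There are $O(s^\epsilon)$ ideals of norm $s$, and
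$$
\sum_{\substack{s>W^{18}\\ s\text{ squarefull}}}s^{-2/3+\epsilon}\ll W^{-2}.
$$
So (ii) or (iii) fails on $O(X^2)$ lines of direction $\omega$, which contain $O(X^3/W)$ points of $B(X)$. Summing over $\omega$, we see that only $O(X^3/W)$ points lie on more than $c_1|\Omega|/2$ such lines. This proves the lemma.
\end{proof}

The last proof follows the $q$-van der Corput method of \cite{HB01}.

\begin{proof}[Proof of Lemma \ref{lem:Kloosterman}]
Let $p_1,p_2$ be the primes supplied by (i). By (iii), each divides $\Nm y$ exactly once. Let $Q_0$ be the product of the primes which divide $\Nm y$ exactly once and do not divide $6\Delta\Nm(\omega)hmp_1p_2$. Then $|Q|=Q_0p_1p_2s$ with pairwise coprime factors and $s\ll W^{23}$. Since $X^{3/2}\ll|Q|\ll X^3W^3$, we have
$$
X^{0.4}\leq Q_0\leq X^{1.95}.
$$
By the Chinese remainder theorem, our sum is $\Sigma=\sum_{a\in I}F_0(a)F_1(a)F_2(a)$ with $|F_i|\leq1$. Here $F_1$ has period $q_1=msp_1$, $F_2$ has period $q_2=p_2$, and
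$$
F_0(a)=\prod_{\ell\mid Q_0}1_{\ell\nmid P(a)}\,e\Big(\frac{h_\ell R(a)\overline{P(a)}}\ell\Big)
$$
with $\ell\nmid h_\ell$. Both $q_1$ and $q_2$ are coprime to $Q_0$ and at most $X^{0.55}$.

We first determine $R/P$ modulo $\ell\mid Q_0$. The prime $\ell$ is unramified in the normal closure of $K$. So a prime $\mathfrak L$ over $\ell$ divides exactly one conjugate of $y$, say $y_3$. With $\vartheta=-\beta/\omega$, this gives $\vartheta_1\equiv\vartheta_2$. The identity $\sum y_i\omega_i=0$ gives $y_2\omega_2\equiv-y_1\omega_1$. Therefore
$$
\frac{R(T)}{P(T)}=c\sum_{i=1}^3\frac{\alpha_iy_i\omega_i}{T-\vartheta_i}\equiv\frac{c(\alpha_1-\alpha_2)y_1\omega_1}{T-\vartheta_1}\pmod{\mathfrak L}.
$$
The numerator is nonzero, and the left side is defined over $\bF_\ell$. Hence
\begin{equation}\label{eq:pole}
\frac{R(T)}{P(T)}=\frac{\kappa_\ell}{T-\tau_\ell}\quad\text{in }\bF_\ell(T),\qquad\kappa_\ell\in\bF_\ell^\times,\ \tau_\ell\in\bF_\ell .
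\end{equation}

Let $U=\lfloor X^{1/100}\rfloor$. Suppose that $|F|,|G|\leq1$, that $F$ is supported on an interval of length $O(X)$, and that $G$ has period $q\leq X/U$. Averaging over shifts by $q,\dots,Uq$ and applying Cauchy's inequality gives
$$
\Big|\sum_aF(a)G(a)\Big|^2\ll\frac{X^2}U+X\max_{1\leq u\leq U}\Big|\sum_aF(a+uq)\overline{F(a)}\Big|.
$$
Use this first with $q_1$ and then with $q_2$. We obtain $|\Sigma|^4\ll X^4/U+X^3|\Sigma'|$, where
$$
\Sigma'=\sum_{a\in I'}F_0(a)\overline{F_0(a+t_1)}\,\overline{F_0(a+t_2)}F_0(a+t_1+t_2)
$$
for some interval $I'\subset I$ and some $t_i=u_iq_i$ with $1\leq u_i\leq U$.

Complete $\Sigma'$ modulo $Q_0$. The complete sums factor over the primes $\ell\mid Q_0$. Suppose that $\ell\nmid u_1u_2$. By \eqref{eq:pole}, the phase modulo $\ell$ is then a rational function of bounded degree with a simple pole at $\tau_\ell$, of residue $h_\ell\kappa_\ell$ or $2h_\ell\kappa_\ell$. Only $O(1)$ points are omitted, so Weil's bound shows that the local sum is $O(\ell^{1/2})$. If $\ell\mid u_1u_2$, we bound it by $\ell$. Thus
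$$
\Sigma'\ll\Big(\frac X{Q_0}+1\Big)Q_0^{1/2+\epsilon}(u_1u_2)^{1/2}\ll X^{0.99}.
$$
It follows that $|\Sigma|^4\ll X^{3.99}$, as required.
\end{proof}

\end{document}
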